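\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm2}{Theorem}
\newtheorem{conj2}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
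\newcommand{\YY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\title{\textbf{The generalized Franchetta conjecture for double EPW sextics and cubes: a direct proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the generalized Franchetta conjecture, a cycle on a universal polarized hyper-K\"ahler variety that is homologically trivial on the fibres is rationally trivial on the fibres. Fu, Laterveer, Mazzanti and Vial recently established this for double EPW sextics and double EPW cubes, and in low codimension for the second and third powers of a double EPW sextic. Their proof goes through moduli of Bridgeland-stable objects and the motives of Gushel--Mukai fourfolds. We give a short proof, which moreover treats the square in every codimension. We also make precise the base over which the universal double EPW sextic exists.

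The proof works directly with the Lagrangian degeneracy loci. Generators come from Lagrangian Grassmann bundles, and relations from the absence of decomposable vectors in the Lagrangian. The square needs one further relation, which comes from a divisor on the incidence variety of two dual double EPW sextics.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The Franchetta property}
Let $\YY\to\MM$ be a smooth projective family over a smooth irreducible complex variety or Deligne--Mumford stack. A class in the rational Chow ring of a fibre is \emph{generically defined} if it is the restriction of a class on $\YY$. The family has the \emph{Franchetta property in codimension $i$} if, on every fibre, the generically defined classes of codimension $i$ inject into cohomology. If no codimension is mentioned, all codimensions are meant.

\subsection{The generalized Franchetta conjecture}
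O'Grady \cite{OG13} asked whether the universal polarized K3 surface has this property. Fu, Laterveer and Vial extended the question to higher dimension.

\begin{conj2}[\cite{FLV1}]
The universal family over the moduli stack of a locally complete family of polarized hyper-K\"ahler varieties has the Franchetta property.
\end{conj2}

\paragraph{Known cases.} These include K3 surfaces of small genus \cite{PSY}, Fano varieties of lines on cubic fourfolds \cite{FLV1}, Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2} and Debarre--Voisin fourfolds \cite{Aka}. The two EPW families were added by Fu--Laterveer--Mazzanti--Vial \cite{FLMV}, whose proof is, to our knowledge, the only one so far.

\subsection{Main result}
Let $V$ be a six-dimensional complex vector space with a volume form. The wedge product is a symplectic form $\omega$ on $\bw3V$; let $\LG$ be its Lagrangian Grassmannian. The Lagrangian subspaces
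\[
F_v\coloneqq v\wedge\bw2V,\qquad F'_U\coloneqq\bw2U\wedge V
\]
form vector bundles $F$ on $\PP\coloneqq\PP(V)$ and $F'$ on $G\coloneqq\Gr(3,V)$. A general $A\in\LG$ defines
\begin{align*}
Z&\coloneqq\{v\in\PP\mid\dim A\cap F_v\geq1\},& S&\coloneqq\{v\in\PP\mid\dim A\cap F_v\geq2\},\\
D&\coloneqq\{U\in G\mid\dim A\cap F'_U\geq2\},& W&\coloneqq\{U\in G\mid\dim A\cap F'_U\geq3\}.
\end{align*}
The \emph{double EPW sextic} \cite{OG06} is a double cover $X\to Z$ branched along $S$. The \emph{double EPW cube} \cite{IKKR} is a double cover $C\to D$ branched along $W$. We write $\iota$ for the covering involutions, and for the diagonal involution of $X^m$.

The construction of these covers involves a generator $\theta$ of $\det A$ (Section~\ref{SS:covers}). It gives smooth families $\XX$ and $\CC$ over a dense open subset $B$ of the variety of pairs $(A,\theta)$; we take $B$ as large as possible for the family at hand. They are equivariant under $\PGL(V)\times\Gm$, where $t\in\Gm$ multiplies $\theta$ by $t^2$. The universal double EPW sextic therefore lives over
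\[
\MM_{\mathrm{EPW}}\coloneqq[B/(\PGL(V)\times\Gm)],
\]
the moduli stack of Lagrangians $A$ with a square root of $\det A$. Let $\MM_{\mathrm{IKKR}}$ be the moduli stack of polarized double EPW cubes.

\begin{thm2}\label{thm:main}\hfill
\begin{enumerate}[(i)]
\item The Franchetta property holds for the universal double EPW sextic over $\MM_{\mathrm{EPW}}$.
\item It holds for the relative square of this family in every codimension, and for its relative third power in codimension $\leq2$.
\item It holds for the universal double EPW cube over $\MM_{\mathrm{IKKR}}$.
\end{enumerate}
All three statements remain true after the dominant base change to $B$.
\end{thm2}

This is \cite[Theorem~1]{FLMV}, where the square is treated in codimension $\leq4$.

\begin{rmk}\label{rmk:base}
In \cite[\S8.1]{FLMV} the stack $\MM_{\mathrm{EPW}}$ is defined without the square root. That stack carries no family of double EPW sextics (Proposition~\ref{prop:base}(i)), which is why we have amended the definition. Over smaller open substacks there are many such families, which differ by quadratic twists. For each of them we obtain (i) and (ii) for $\iota$-invariant cycles (Proposition~\ref{prop:base}(ii)). We make no claim about the anti-invariant cycles of such a twist, and the argument of \cite{FLMV} does not reach them either (Remark~\ref{rmk:twist}).
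\end{rmk}

\subsection{Sketch of the proof}
In \cite{FLMV}, the varieties $X$ and $C$ are realized as moduli spaces of stable objects, and their motives are embedded in those of powers of a Gushel--Mukai fourfold. Relations among cycles on these powers are then classified in cohomology and lifted, first to algebraic and then to rational equivalence. We use none of this, and no earlier result on the Chow groups of $X$ or $C$.

\medskip\noindent\textbf{Step 1 (Generators).} The Lagrangians containing a given isotropic subspace form a Lagrangian Grassmannian. It follows that, on each stratum of $Z$ or $D$, generically defined cycles are polynomials in ambient classes and in the Chern classes of $K=A\cap F$ or $K=A\cap F'$ (Corollary~\ref{cor:strata}). This is the projective bundle argument of \cite{PSY,FLV1}, applied to the Pragacz--Ratajski resolutions of degeneracy loci \cite{PR}.

\medskip\noindent\textbf{Step 2 (Relations on $X$ and $C$).} No non-zero vector of $K$ is decomposable. Hence certain degeneracy loci in $\PP(K)$ are empty, and their classes supply the main relations for (i) and (iii).

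\medskip\noindent\textbf{Step 3 (Powers of $X$).} Three Lagrangians $A,F_v,F_w$ determine a quadratic space of rank four. It contributes a single new generator $e\in\CH^2(X^2)$, essentially its Euler class in the sense of \cite{EG}. The key point is that
\[
\Delta_X-\Gamma_\iota\in\Q\,e\,(h_1^2+h_1h_2+h_2^2),
\]
where $\Gamma_\iota$ is the graph of $\iota$. A formula of this kind was found modulo algebraic equivalence by Laterveer \cite{Lat}, and is deduced in \cite{FLMV} from the main theorem. We prove it directly, using the divisor $\{v\in H\}$ in the product of $X$ with its dual. The fibres of this divisor are familiar from the study of lines on Gushel--Mukai fourfolds \cite{DK19,LMV}.

\subsubsection*{Conventions}
Chow groups and cohomology have rational coefficients, and $\PP(\EE)$ parametrizes lines in $\EE$. We write $h$ for the hyperplane class of $\PP$ or $G$ and for its pullbacks. On a product, subscripts indicate pullback from the factors. We put $p_n(\EE)\coloneqq n!\ch_n(\EE)$, the $n$-th power sum of the Chern roots. Sums and differences of bundles are taken in $K$-theory.

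\section{Preliminaries}

\subsection{The double covers}\label{SS:covers}
A general $A$ contains no non-zero decomposable vector. We use the following facts about such an $A$, with $Z^\circ\coloneqq Z\smallsetminus S$ and $D^\circ\coloneqq D\smallsetminus W$.
\begin{enumerate}[(a)]
\item \cite{OG06} One has $\dim A\cap F_v\leq2$ for all $v$. The variety $Z$ is an integral sextic whose singular locus is the smooth surface $S$. The cover $X$ is a hyper-K\"ahler fourfold, and $\iota$ is anti-symplectic with fixed locus $S$. As the family is locally complete, for very general $A$ we have $\Pic X=\Z h$, and the anti-invariant part $\HH^2(X)^-$ is an irreducible Hodge structure.
\item \cite[Theorem~1.1 and \S2]{IKKR} One has $\dim A\cap F'_U\leq3$ for all $U$, and the degeneracy loci are cut out transversally. Thus $W$ is a smooth threefold, $D^\circ$ is smooth with normal bundle $\Sym^2(A\cap F')^\vee$, and $[D]=(c_1c_2-2c_3)(F'^\vee)$. The cover $C$ is \'etale over $D^\circ$. It is a hyper-K\"ahler sixfold of $\mathrm K3^{[3]}$-type on which $h$ has Beauville--Bogomolov square $4$.
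\end{enumerate}

Let $L$ stand for $F$ or $F'$. On each of the four strata $Z^\circ,S,D^\circ,W$, the intersection $K\coloneqq A\cap L$ is a vector bundle, and $\omega$ gives an exact sequence
\[
0\to K\to L\to A^\vee\otimes\OO\to K^\vee\to0.
\]
Consequently
\begin{gather}
(\det K)^{\otimes2}\cong\det A\otimes\det L,\label{eq:det}\\
2p_n(K)=p_n(L)\quad\text{for odd }n.\label{eq:odd}
\end{gather}
Since $\det F=\OO(-6)$ and $\det F'=\OO(-4)$, we have $c_1(K)=-3h$ on $Z^\circ$ and $S$, and $c_1(K)=-2h$ on $D^\circ$ and $W$.

Given a generator $\theta$ of $\det A$, the isomorphism \eqref{eq:det} defines \'etale double covers
\[
X^\circ\coloneqq\{x\in K(3)\mid x^2=\theta\}\to Z^\circ,\qquad
C^\circ\coloneqq\{x\in(\det K)(2)\mid x^2=\theta\}\to D^\circ .
\]
The varieties $X$ and $C$ are the normalizations of $Z$ and $D$ in these covers, and the construction works in families \cite[Theorem~4.2 and \S5]{DK20}. An element $t\in\Gm$ acts on the total spaces $\XX$ and $\CC$ by $(A,\theta,x)\mapsto(A,t^2\theta,tx)$. In particular, $-1$ acts as $\iota$.

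\subsection{Passing to the generic fibre}
Let $\YY\to B$ be $\CC$ or a relative power of $\XX$, and let $Y$ be its generic fibre, a variety over $k\coloneqq\C(B)$. A class on $\YY$ that vanishes on $Y$ vanishes on the general fibre, hence on every fibre by specialization \cite[\S20.3]{Ful}. We define $\HH^*(Y)$ and $\cl\colon\CH^*(Y)\to\HH^*(Y)$ by restricting to a very general complex fibre.

\begin{lem}\label{lem:generic}\hfill
\begin{enumerate}[(i)]
\item The involution $\iota$ acts trivially on $\CH^*(Y)$.
\item Suppose that $\cl$ is injective on $\CH^i(Y)$. Then $\YY\to B$ has the Franchetta property in codimension $i$, and so does any family of which it is a dominant base change.
\end{enumerate}
\end{lem}
\begin{proof}
The connected group $\Gm$ acts trivially on $\CH^*(\YY)$, which surjects onto $\CH^*(Y)$. This gives (i). For (ii), a class that is homologically trivial on one fibre is so on all fibres. It then vanishes on $Y$, hence on every fibre as above.
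\end{proof}

\emph{Until the end of Section~\ref{S:powers}, $(A,\theta)$ is the generic point of $B$, and $X,C,Z,D,\ldots$ are varieties over $k$.} By Lemma~\ref{lem:generic}(i), $\CH^*(X)=\CH^*(Z)$ and $\CH^*(C)=\CH^*(D)$.

\subsection{Lagrangian Grassmann bundles}
Let $R$ be a smooth complex variety with an isotropic subbundle $N\subseteq\bw3V\otimes\OO_R$. Put
\[
R_A\coloneqq\{r\in R_k\mid N_r\subseteq A\}.
\]

\begin{lem}\label{lem:bundle}
For every open subset $Y\subseteq R_A$, the pullback $\CH^*(R)\to\CH^*(Y)$ is surjective.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the tautological bundle on $\LG$, and let $\mathcal R\subseteq R\times\LG$ be the locus where $N\subseteq\mathcal A$. It is the Lagrangian Grassmann bundle of $N^\perp/N$ over $R$. The full flag bundle of $\mathcal A/N$ over $\mathcal R$ is a tower of projective bundles over $R$, so its Chow ring is generated over $\CH^*(R)$ by the Chern roots of $\mathcal A/N$. Pushing forward, we see that $\CH^*(\mathcal R)$ is generated over $\CH^*(R)$ by the Chern classes of $\mathcal A$. These vanish on the generic fibre of $\mathcal R\to\LG$. Finally, $R_A$ is obtained from that fibre by the purely transcendental extension $k/\C(\LG)$, so $\CH^*(\mathcal R)\to\CH^*(Y)$ is onto.
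\end{proof}

Taking for $R$ a Grassmann bundle of $F$ or $F'$, we get:

\begin{cor}\label{cor:strata}
The Chow ring of each of $Z^\circ,S,D^\circ,W$ is generated by the Chern classes of $K$ and by classes from $\PP$ or $G$. \qed
\end{cor}

\begin{cor}[Adding a factor]\label{cor:factor}
Let $Y\subseteq R_A$ be open, and put $Z_1\coloneqq Z^\circ$ and $Z_2\coloneqq S$. The Chow ring of $\{(y,u)\in Y\times Z_j\mid N_y\cap F_u=0\}$ is generated by pullbacks from $Y$ and $Z_j$.
\end{cor}
\begin{proof}
On the open subset of $R\times\PP$ where $N\cap F=0$, the intersection $F\cap N^\perp$ is a vector bundle. Let $R'$ be its bundle of $j$-dimensional subspaces $K$, with the isotropic bundle $N\oplus K$. Our variety is open in $R'_A$, and Lemma~\ref{lem:bundle} applies.
\end{proof}

Over any of the four strata, let $\ell\subseteq K$ be the tautological line bundle on $\PP(K)$, and put
\[
\LL\coloneqq\ell^{-1}\otimes\OO(-h),\qquad\zeta\coloneqq c_1(\LL).
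\]
If $K$ has rank $r$, then $\zeta^{r-1},\zeta^r,\zeta^{r+1}$ push forward to $1,-c_1,c_1^2-c_2$, where $c_i=c_i(K(1))$.

\section{Generically defined cycles on a double EPW sextic}

The relations in the next proposition are known from Ferretti's work \cite{Fer}; we include a short proof.

\begin{prop}\label{prop:X}
The classes $1,h,h^2,[S],h^3,h^4$ span $\CH^*(X)$ and are linearly independent in cohomology. Moreover, $h^3$ is a non-zero multiple of $h[S]$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:strata} and localization, $\CH^*(X)$ is spanned by the $h^i$, the $h^i[S]$ and the image of $c_2(K)\in\CH^2(S)$. For the inclusion $j\colon Z\hookrightarrow\PP$ we have
\[
6h\cap[S]=j^*j_*[S]=\deg(S)\,h^3\cap[Z],
\]
which proves the last assertion.

We show that $c_2(K)\in\Q h^2$ on $S$. We have $F=(\bw2Q)(-1)$, where $Q\coloneqq V/\OO(-1)$. So on $\PP(K)$ the inclusion $\ell\subseteq F$ gives a skew-symmetric map $Q^\vee\to Q\otimes\LL$. It has rank four everywhere, because $A$ contains no decomposable vector. If $\kappa$ is its kernel, its cokernel is $\kappa^{-1}\otimes\LL$, whence $Q\otimes\LL-Q^\vee=\kappa^{-1}\otimes\LL-\kappa$. Multiplying Chern characters by $\exp(-\zeta/2)$ gives
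\[
p_n(Q\otimes\LL^{1/2})=(\zeta/2-c_1(\kappa))^n\quad\text{for odd }n.
\]
Thus $p_1^3=p_3$ for $Q\otimes\LL^{1/2}$, which reads $5\zeta^3+6h\zeta^2+3h^2\zeta=0$. Pushing forward to $S$ gives $c_2(K)\in\Q h^2$.

Finally, let $\sigma$ be the symplectic form. It vanishes on $S$, while $\int h^2\sigma\bar\sigma\neq0$. So $h^2$ is non-zero in $\HH^4(X^\circ)$, and $h^2$ and $[S]$ are independent.
\end{proof}

An anti-invariant class restricts to zero on the fixed locus, a remark also exploited in \cite{Xu}. Hence:

\begin{cor}\label{cor:kill}
Let $Y$ be smooth, and let $\alpha\in\CH^*(X\times Y)$ be anti-invariant under $\iota\times\id$. Then $[S]_1\,\alpha=0$ and $h_1^3\,\alpha=0$. \qed
\end{cor}

\section{Generically defined cycles on a double EPW cube}

\subsection{Numerical data}
Let $\UU$ be the tautological subbundle on $G$. The ring $\CH^*(G)$ is generated by $h$ and by
\[
a\coloneqq p_2(\UU^\vee)=\sigma_2-\sigma_{1,1},\qquad b\coloneqq p_3(\UU^\vee)=\sigma_3-\sigma_{2,1}+\sigma_{1,1,1}.
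\]
Schubert calculus gives $\deg h^9=42$, $\deg h^6b=-6$ and
\begin{equation}\label{eq:schubert}
p_4(\UU^\vee)=-h^2a,\qquad 3a^2=-h^4-8hb,\qquad ab=h^3a,\qquad b^2=-h^6-7h^3b.
\end{equation}
From $T_G=6\,\UU^\vee-\UU^\vee\otimes\UU$ and $F'=(\OO+T_G)(-1)$ we get
\begin{equation}\label{eq:powersums}
(p_1,p_2,p_3)(T_G)=(6h,\,2h^2,\,6b),\qquad(p_1,p_2,p_3)(F')=(-4h,\,0,\,6b+2h^3),
\end{equation}
so that $[D]=12h^3+4b$. The Riemann--Roch formula for $\mathrm K3^{[3]}$-type \cite{EGL} reads $\chi(C,nh)=\binom{2n^2+4}{3}$. It gives $\int_Ch^6=960$ and $\int_Ch^4c_2(C)=1728$. Setting $z\coloneqq\frac14(c_2(C)-3h^2)$, we find
\begin{equation}\label{eq:degrees}
\int_Ch^4z=-288,\qquad\int_Ch^3b=2\int_Gh^3b\,(12h^3+4b)=-144.
\end{equation}

\subsection{Relations on the strata}

\begin{lem}\label{lem:porteous}
On the bundle $\PP(K)$ over $D^\circ$ or $W$, we have
\begin{align}
6\zeta^4+16h\zeta^3+17h^2\zeta^2+(8h^3-2b)\zeta+h^4-4hb&=0,\label{eq:P1}\\
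a\,(5\zeta^3+16h\zeta^2+15h^2\zeta+6h^3)&=0.\label{eq:P2}
\end{align}
\end{lem}
\begin{proof}
We have $F'_U/\det U=\mathrm{Hom}(U,V/U)\otimes\det U$. A vector of $F'_U$ whose image has rank $\leq1$ is of the form $u_1\wedge u_2\wedge v$, hence decomposable. So $\ell\subseteq F'$ defines a map $\UU\to(V/\UU)\otimes\LL$ of rank $\geq2$ everywhere.

If a map $\EE\to\EE'$ of bundles of rank three has rank $\geq2$ everywhere, then the Schur classes $s_\lambda(\EE'-\EE)$ vanish for all $\lambda\supseteq(2,2)$. This is Pragacz's form of the Porteous formula \cite{Pra}. In terms of $r_n\coloneqq(-1)^{n-1}p_n(\EE'-\EE)$,
\[
12s_{2,2}=r_1^4-4r_1r_3+3r_2^2,\qquad 6(s_{3,2}-s_{2,2,1})=r_1^3r_2+2r_2r_3-3r_1r_4 .
\]
These classes vanish for our map twisted by $\LL^m$, for every $m\in\Z$. Being polynomial in $m$, they vanish for $m=-\frac12$ too. For that value,
\[
r_1=2h+3\zeta,\quad r_2=2a,\quad r_3=2b+\tfrac32h\zeta^2+\tfrac34\zeta^3,\quad r_4=a(3\zeta^2-2h^2).
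\]
By \eqref{eq:schubert}, $s_{2,2}$ and $s_{3,2}-s_{2,2,1}$ are then the left-hand sides of \eqref{eq:P1} and \eqref{eq:P2}.
\end{proof}

\begin{lem}\label{lem:cubestrata}
The ring $\CH^*(W)$ is generated by $h,a,b$. The ring $\CH^*(D^\circ)$ is generated by $h,a,z$, and in it
\[
b=hz=0,\qquad 3a^2=-h^4,\qquad z^2=h^4,\qquad 2az=-5h^2a.
\]
\end{lem}
\begin{proof}
We use Corollary~\ref{cor:strata}. On $W$, the pushforward of \eqref{eq:P1} gives $c_2(K)\in\Q h^2$. Then \eqref{eq:odd} for $n=3$ expresses $c_3(K)$ in terms of $h$ and $b$.

On $D^\circ$ we have $c_1(K(1))=0$. With $y\coloneqq-c_2(K(1))$, it follows that
\[
\zeta^2=y,\qquad p_3(K)=-2h^3-6hy,\qquad p_2(\Sym^2K^\vee)=12h^2+8y.
\]
The normal bundle sequence and \eqref{eq:powersums} give $c_2(C)=5h^2+4y$, that is, $y=z-\frac12h^2$. Now \eqref{eq:odd} for $n=3$ says that $b=-2hz$. On the other hand, $\CH^*(\PP(K))$ is free over $\CH^*(D^\circ)$ with basis $1,\zeta$, and the coefficient of $\zeta$ in \eqref{eq:P1} gives $b=8hz$. Hence $b=hz=0$, and $3a^2=-h^4$ by \eqref{eq:schubert}. The coefficient of $1$ in \eqref{eq:P1} then gives $z^2=h^4$, and the coefficient of $\zeta$ in \eqref{eq:P2} gives $2az=-5h^2a$.
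\end{proof}

\subsection{Injectivity of the cycle class map}

\begin{prop}\label{prop:C}
The cycle class map is injective on $\CH^*(C)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cubestrata}, the kernel of $\CH^*(C)\to\CH^*(D^\circ)$ is $[W]\cdot\Q[h,a,b]$, and it contains $b$ and $hz$. These two classes are thus multiples of $[W]$, and \eqref{eq:degrees} gives
\[
hz=2b\neq0\quad\text{in }\CH^3(C).
\]
So the kernel equals $b\cdot\Q[h,a,b]$ and consists of multiples of $h$. Together with the relations of Lemma~\ref{lem:cubestrata}, this shows that
\[
\CH^1(C)=\Q h,\qquad\CH^i(C)=h^{i-2}\langle h^2,z,a\rangle\quad\text{for }i\geq2.
\]

\emph{Codimensions $5$ and $6$.} On $D^\circ$ the classes $h^5=hz^2$, $h^3z$ and $h^3a=ab$ vanish. Hence $\CH^5(C)=\langle h^2b,ab\rangle$. We also know that $2az+5h^2a\in\Q\,hb$ on $C$. Multiplying by $h$ gives $9ab\in\Q\,h^2b$. So $\CH^5(C)$ and $\CH^6(C)$ have dimension one, and are spanned by $h^5$ and $h^6$.

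\emph{Codimensions $2$, $3$ and $4$.} By hard Lefschetz, it is enough to see that $h^2,z,a$ are independent in cohomology. Multiply them by $h$ and push forward to $G$. By \eqref{eq:schubert} and the formula for $[D]$, we obtain non-zero multiples of
\[
3h^6+h^3b,\qquad h^6+4h^3b,\qquad h^4a.
\]
These are independent by hard Lefschetz on $G$, since $h^3,b,ha$ is a basis of $\HH^6(G)$.
\end{proof}

\begin{rmk}
As a check on the constants, the relations above force $z^2=h^4+\frac{16}3hb$ on $C$. This gives $\int c_2(C)^3=36800$, the known Chern number for $\mathrm K3^{[3]}$-type.
\end{rmk}

\section{Powers of a double EPW sextic}\label{S:powers}

By Lemma~\ref{lem:generic}(i), $\CH^*(X^2)=\CH^*(X^2)^+\oplus\CH^*(X^2)^-$, where $\iota\times\id$ and $\id\times\iota$ both act by the indicated sign. Put $\Delta^\pm\coloneqq\Delta_X\pm\Gamma_\iota$.

Replacing $F_v$ by the Lagrangians $\bw3H$, for $H\subset V$ a hyperplane, gives $S^\vee\subset Z^\vee\subset\PP(V^\vee)$ and, with the same $\theta$, a double cover $X^\vee\to Z^\vee$. This is the double EPW sextic of the annihilator of $A$ in $\bw3V^\vee$, so what we have proved for $X$ applies to $X^\vee$.

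\subsection{The quadratic space of three Lagrangians}
We recall the form that underlies the Maslov index; see \cite{LV}. Let $L_1,L_2$ be Lagrangians such that the $K_i\coloneqq A\cap L_i$ are distinct lines. Then $I\coloneqq L_1\cap L_2$ meets $A$ trivially. Put
\begin{equation}\label{eq:M}
M\coloneqq(A\cap I^\perp)/(K_1\oplus K_2),\qquad\text{so that}\qquad M=A-I^\vee-K_1-K_2 .
\end{equation}
Write $m\in I^\perp=L_1+L_2$ as $m'+m''$ with $m'\in L_1$ and $m''\in L_2$, and set $q(m,n)\coloneqq\omega(m',n'')$. On $A\cap I^\perp$ this form is symmetric, because $\omega(m,n)=q(m,n)-q(n,m)$. A vector $m$ lies in its kernel exactly when $m'\in(A\cap I^\perp)^\perp=A+I$, that is, when $m\in K_1\oplus K_2$. So $q$ is a non-degenerate quadratic form on $M$.

We use this construction over two bases.
\begin{enumerate}[(1)]
\item Over $Y_0\coloneqq\{(v,w)\in Z^\circ\times Z^\circ\mid v\neq w\}$, take $L_1=F_v$ and $L_2=F_w$. Here $I=v\wedge w\wedge V$ consists of decomposable vectors, so $K_1\neq K_2$, and $M$ has rank $4$.
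\item Over $\{(v,H)\in Z^\circ\times Z^{\vee\circ}\mid v\in H,\ K_1\neq K_2\}$, take $L_1=F_v$ and $L_2=\bw3H$. Here $I=v\wedge\bw2H$, and $M$ has rank $2$.
\end{enumerate}
The \emph{orientation cover} of $M$ is the double cover formed by the vectors of norm one in $\det M$. Its two sheets correspond to the two families of maximal isotropic subspaces of $M$.

\begin{lem}\label{lem:orientation}
The orientation cover of $M$ is the restriction of $(X\times X)/\iota$ in case (1), and of $(X\times X^\vee)/\iota$ in case (2).
\end{lem}
\begin{proof}
In both cases $\det I=\OO(-3,-3)$, already on $(\PP\times\PP)\smallsetminus\Delta$ or on the flag variety, where all units are constant. Using $\theta$ we get
\[
\det M\cong\det A\otimes\det I\otimes K_1^{-1}\otimes K_2^{-1}\cong K_1(3,0)^{-1}\otimes K_2(0,3)^{-1}.
\]
The square of this line bundle is trivialized by the discriminant of $q$. It is also trivialized by the isomorphisms \eqref{eq:det} for the three pairs $(A,L_1)$, $(A,L_2)$ and $(L_1,L_2)$. It suffices to check that the two trivializations agree up to sign.

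Choose generators $k_j$ of $K_j$ and a basis $\mathbf i$ of $I$. Choose vectors $\mathbf a$ in $A$ dual to $\mathbf i$, and vectors $\mathbf m$ in $A\cap I^\perp$ lifting an orthonormal basis of $M$. Choose $l_j\in L_j$ with $\omega(l_1,k_2)=\omega(k_1,l_2)=1$. The three isomorphisms are the determinants of the pairings
\[
A/K_1\times L_1/K_1,\qquad A/K_2\times L_2/K_2,\qquad L_1/I\times L_2/I .
\]
In the respective bases
\[
(k_2,\mathbf m,\mathbf a)\times(l_1,\mathbf m',\mathbf i),\quad
(k_1,\mathbf m,\mathbf a)\times(l_2,\mathbf m'',\mathbf i),\quad
(k_1,\mathbf m',l_1)\times(l_2,\mathbf m'',k_2),
\]
their matrices are triangular with diagonal entries $\pm1$. This proves the claim.
\end{proof}

\subsection{Generators on the square}
Let $\mathrm{Dec}\subseteq\CH^*(X^2)^+$ be the span of the exterior products of classes in $\CH^*(X)$.

\begin{lem}\label{lem:generators}
There is a class $e\in\CH^2(X^2)^-$ such that
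\[
\CH^*(X^2)^+=\mathrm{Dec}+\Delta^+\cdot\pr_1^*\CH^*(X),\qquad
\CH^*(X^2)^-=e\,\Q[h_1,h_2]+\Delta^-\cdot\pr_1^*\CH^*(X).
\]
\end{lem}
\begin{proof}
We have $\CH^*(X^2)^+=\CH^*(Z^2)$, and $A\cap F_v\cap F_w=0$ for $v\neq w$. By Corollary~\ref{cor:factor}, the Chow ring of each $(Z_i\times Z_j)\smallsetminus\Delta$ is spanned by exterior products. The first equality follows by localization. We also see that $\CH^*(Y_0)$ is generated by $h_1$ and $h_2$.

Let $Y\to Y_0$ be the orientation cover, which is open in $X^2/\iota$ by Lemma~\ref{lem:orientation}. Let $P\to Y_0$ be the bundle of isotropic planes $\Lambda\subset M$; it is a smooth conic fibration over $Y$.

We present $P$ as an open subset of some $R_A$. For $v\neq w$ in $\PP$, the form $\omega$ puts the six-dimensional spaces $F_v/I$ and $F_w/I$ in duality. For a three-dimensional subspace $\Pi\subset F_v/I$, let $L_\Pi\subset I^\perp$ be the preimage of $\Pi\oplus\Pi^\perp$, which is Lagrangian. Let $R$ be the variety of quadruples $(v,w,\Pi,N)$ with $N\subset L_\Pi$ of dimension four. It is a tower of Grassmann bundles over $(\PP\times\PP)\smallsetminus\Delta$.

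Suppose that $(v,w)\in Y_0$ and $N\subseteq A$. The projections $N\to\Pi$ and $N\to\Pi^\perp$ have non-zero kernels, contained in $K_2$ and $K_1$ respectively. So $N$ contains $K_1\oplus K_2$, we have $\Pi=N/K_2$, and $\Lambda\coloneqq N/(K_1\oplus K_2)$ is isotropic for $q$. Conversely, the preimage $N$ of an isotropic plane projects onto mutually orthogonal three-dimensional subspaces of $F_v/I$ and $F_w/I$. Hence $P$ is the part of $R_A$ over $Y_0$.

By Lemma~\ref{lem:bundle}, $\CH^*(P)$ is generated by $h_1$, $h_2$, $\xi\coloneqq c_1(\Lambda)$ and $c_2(\Lambda)$. The last is redundant, since $M=\Lambda+\Lambda^\vee$ gives $2c_2(\Lambda)=\xi^2+c_2(M)$. As $\xi$ has non-zero degree on the conics, the projective bundle formula with rational coefficients gives
\begin{equation}\label{eq:conic}
\CH^*(P)=\CH^*(Y)\oplus\CH^*(Y)\,\xi .
\end{equation}
In particular $\CH^1(Y)=\langle h_1,h_2\rangle$. Writing $\xi^2=u_2+u_1\xi$, we conclude that $\CH^*(Y)$ is generated by $h_1,h_2,u_2$. Its invariant part $\CH^*(Y_0)$ is generated by $h_1,h_2$. So its anti-invariant part is $e\,\Q[h_1,h_2]$, where $e$ is the anti-invariant component of $u_2$.

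Extend $e$ to a class in $\CH^2(X^2)^-$. Cycles on $S\times X$ or $X\times S$ have no component in $\CH^*(X^2)^-$, so localization gives the second equality.
\end{proof}

\subsection{A correspondence with the dual sextic}

\begin{lem}\label{lem:E}
There is a class $E\in\CH^2(X\times X^\vee)$ which is anti-invariant under the involution of each factor, is supported on the divisor $\{v\in H\}$, and is non-zero in cohomology.
\end{lem}
\begin{proof}
Put $\Omega\coloneqq X^\circ\times X^{\vee\circ}$, and let $\Xi\subset\Omega$ be the locus where $K_1=K_2$. Let $j\colon J\hookrightarrow\Omega\smallsetminus\Xi$ be the divisor $\{v\in H\}$, of class $h_1+h_2$. By Lemma~\ref{lem:orientation}, on $J$ the bundle $M$ splits into isotropic line bundles $\Lambda\oplus\Lambda^{-1}$, which are exchanged by each of the two involutions. Taking closures and anti-invariant parts, we extend $j_*c_1(\Lambda)$ to a class $E$ with the first two properties.

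We compute $E^2$. We have $I=\bw2(H/v)\otimes\OO(-1,0)$ and $H/v=6-\OO(-1,0)-\OO(0,1)$. This gives $p_2(I)=-h_1^2+4h_1h_2-h_2^2$, so by \eqref{eq:M}
\[
c_1(\Lambda)^2=\tfrac12p_2(M)=-4h_1^2-2h_1h_2-4h_2^2 .
\]
Since $h_1^3=h_2^3=0$ on $\Omega$ by Proposition~\ref{prop:X}, the self-intersection formula yields
\[
E^2=(h_1+h_2)^2(-4h_1^2-2h_1h_2-4h_2^2)=-12h_1^2h_2^2\quad\text{on }\Omega\smallsetminus\Xi .
\]
An indecomposable vector lies in at most one $F_v$ and in at most one $\bw3H$. So the image of $\Xi$ in $Z\times Z^\vee$ projects injectively to both factors. Its four-dimensional part, if any, is therefore the graph of a birational map $Z\dashrightarrow Z^\vee$; let $\gamma$ be the closure of the preimage of that graph. As $E^2$ is invariant under both involutions,
\[
E^2+12h_1^2h_2^2=c\,\gamma+\beta\quad\text{in }\CH^4(X\times X^\vee),
\]
with $\beta$ supported on $(S\times X^\vee)\cup(X\times S^\vee)$, and $c=0$ if there is no such graph.

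Suppose that $\cl(E)=0$. The correspondences $h_1^2h_2^2$ and $\beta$ act as zero on $\HH^{4,0}$. The correspondence $\gamma$ does not, because holomorphic four-forms are $\iota$-invariant. Hence $c=0$, and $h_1^2h_2^2$ vanishes in $\HH^8(\Omega)$. This contradicts the K\"unneth formula, since $h^2$ is non-zero in $\HH^4(X^\circ)$ and in $\HH^4(X^{\vee\circ})$ by the proof of Proposition~\ref{prop:X}.
\end{proof}

\begin{prop}\label{prop:relation}
The tensor $\cl(e)\in\HH^2(X)^-\otimes\HH^2(X)^-$ is non-degenerate, and $\Delta^-$ is a multiple of $e\,(h_1^2+h_1h_2+h_2^2)$ in $\CH^4(X^2)$.
\end{prop}
\begin{proof}
On $X\times X\times X^\vee$, consider
\[
\gamma_i\coloneqq\pr_{12*}\bigl(E_{13}\,E_{23}\,h_3^i\bigr)\in\CH^i(X^2)^-,\qquad 0\leq i\leq4 .
\]
Lemma~\ref{lem:generators} gives $\gamma_0=\gamma_1=0$ and $\gamma_2\in\Q e$. Corollary~\ref{cor:kill} for $X^\vee$ gives $\gamma_3=\gamma_4=0$.

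The class $\cl(E)$ is a non-zero Hodge class in $\HH^2(X)^-\otimes\HH^2(X^\vee)^-$. Both factors are irreducible, so it is a non-degenerate tensor. The form $\int h^2\alpha\beta$ on $\HH^2(X^\vee)^-$ is non-degenerate by hard Lefschetz. Hence $\cl(\gamma_2)$ is non-degenerate, and we may rescale $e$ so that $e=\gamma_2$.

The product $E_{13}E_{23}$ is the pushforward of a class on the locus $\{v,w\in H\}$ \cite[\S8.1]{Ful}. Where $v\neq w$, the quotient $\bar V\coloneqq V/\langle v,w\rangle$ is a bundle of rank four. On that part of the locus, the equation of $H$ is a nowhere vanishing section of $\bar V^\vee\otimes\OO(h_3)$, so $\sum_ic_{4-i}(\bar V^\vee)h_3^i=0$ there. Pushing forward, we get
\[
0=\sum_ic_{4-i}(\bar V^\vee)\,\gamma_i=(h_1^2+h_1h_2+h_2^2)\,e\quad\text{on }X^2\smallsetminus(\Delta_X\cup\Gamma_\iota).
\]
So $e\,(h_1^2+h_1h_2+h_2^2)$ is a multiple of $\Delta^-$. It is non-zero in cohomology by hard Lefschetz, and the proposition follows.
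\end{proof}

\subsection{Injectivity of the cycle class maps}

\begin{prop}\label{prop:X2}
The cycle class map is injective on $\CH^*(X^2)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:generators}, Proposition~\ref{prop:relation} and Corollary~\ref{cor:kill}, the space $\CH^*(X^2)^-$ is spanned by the nine classes $e\,h_1^ih_2^j$ with $0\leq i,j\leq2$. Their cohomology classes are non-zero by hard Lefschetz, and lie in distinct K\"unneth components.

The space $\mathrm{Dec}$ injects into cohomology by Proposition~\ref{prop:X}. It acts as zero on $\HH^{4,0}(X)$ and $\Delta^+$ does not, so $\mathrm{Dec}\oplus\Q\Delta^+$ injects as well. This settles codimension $\leq4$.

It remains to show that $h_1\Delta^+$ and $[S]_1\Delta^+$ lie in $\mathrm{Dec}$. For the first, restrict the diagonal of $\PP\times\PP$ to $Z\times Z$: this gives $6h_1\cap[\Delta_Z]=\sum_ih_1^ih_2^{5-i}$. For the second, write $e^2=c\,\Delta^++d$ with $d\in\mathrm{Dec}$. Being non-degenerate, $\cl(e)$ has a non-zero component along $\sigma\otimes\bar\sigma$. So $\cl(e^2)$ has one along $\sigma^2\otimes\bar\sigma^2$, and $c\neq0$. Now multiply by $[S]_1$ and use $[S]_1e=0$.
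\end{proof}

\begin{prop}\label{prop:X3}
The cycle class map is injective on $\CH^i(X^3)$ for $i\leq2$.
\end{prop}
\begin{proof}
We show that these groups are spanned by monomials in the $h_i$, by the $[S]_i$ and by the $e_{ij}$ with $i<j$. These classes are independent in cohomology by the K\"unneth formula.

Decompose $\CH^*(X^3)$ under $(\Z/2)^3$. By Lemma~\ref{lem:generic}(i), each eigenvector comes from $(X^2/\iota)\times Z$ after a permutation of the factors. Keep the notation $P\to Y$ and $N$ from the proof of Lemma~\ref{lem:generators}. In codimension $\leq2$, the complement of $Y\times Z^\circ$ contributes only the $[S]_i$. So, by \eqref{eq:conic} and its analogue over $Y\times Z^\circ$, it suffices to show that $\CH^{\leq2}(P\times Z^\circ)$ is generated by $\CH^*(P)$ and $h_3$. This follows from Corollary~\ref{cor:factor}, provided that the locus where $N\cap F_u\neq0$ has codimension $\geq3$.

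Fix a geometric point $u$ of $Z^\circ$, and let $u\wedge\eta$ span $A\cap F_u$. The bivector $\eta$ has rank four on $V/u$, with support $H/u$ for a hyperplane $H$. If $N\cap F_u\neq0$, then $u\wedge\eta\in N\subseteq I^\perp$, that is,
\[
u\wedge\eta\wedge v\wedge w=0 .
\]
For $v\notin H$ the solutions $w$ form a line. For $v\in H$ different from $u$ they form a $\PP^3$, which is not contained in $Z$ because $\Pic X=\Z h$ and $\deg h^4=12$. So the solutions $(v,w)\in Z^2$ form a set of dimension at most $\max\{4+1,\,3+2,\,0+4\}=5$, as required.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Propositions~\ref{prop:X}, \ref{prop:X2}, \ref{prop:X3} and~\ref{prop:C} say that the cycle class map is injective on the generic fibres $X$, $X^2$, $X^3$ and $C$, in the stated codimensions. The corresponding families over $B$ are dominant base changes of those over $\MM_{\mathrm{EPW}}$ and $\MM_{\mathrm{IKKR}}$. Lemma~\ref{lem:generic}(ii) now gives the theorem. It gives in the same way (i) and (ii) over the moduli stack of polarized double EPW sextics. \qed

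\subsection{The square root}
This subsection justifies Remark~\ref{rmk:base} and is not used above. That the double covers depend on a square root is pointed out in \cite{DK20}. Let $\Sigma\subset\LG$ be the locus of Lagrangians containing a decomposable vector. It is an irreducible divisor whose degree is that of $G$, namely $42$; see \cite[\S2]{OG12}. The stack considered in \cite[\S8.1]{FLMV} is $[(\LG\smallsetminus\Sigma)/\PGL(V)]$.

\begin{prop}\label{prop:base}
Let $U\subseteq\LG\smallsetminus\Sigma$ be a dense open subset. Let $\XX'\to U$ be a flat family of double EPW sextics covering the universal EPW sextic $\mathcal Z\to U$.
\begin{enumerate}[(i)]
\item One has $U\neq\LG\smallsetminus\Sigma$.
\item Theorem~\ref{thm:main}(i) and (ii) hold for the $\iota$-invariant cycles of $\XX'\to U$ and of its relative powers.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Over the corank-one locus $\mathcal Z^\circ$, the cover is \'etale and given by a line bundle with trivial square. On the generic fibre this line bundle is $K(3)$. The fibres of $\mathcal Z^\circ\to U$ are the smooth loci of normal integral sextics \cite[Theorem~B.2]{DK18}, so they are integral and carry only constant functions. Hence the line bundle differs from $K(3)$ by a pullback from $U$, and \eqref{eq:det} shows that $\det\mathcal A$ is a square in $\Pic U$. But $\det\mathcal A$ generates $\Pic(\LG\smallsetminus\Sigma)=\Z/42$.

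(ii) Over $k$, the generic fibre $X'$ is a quadratic twist of $X$. So $X'^m/\iota\cong X^m/\iota$ over $k$. Since extension of scalars is injective on Chow groups, the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}\label{rmk:twist}
The family of double EPW sextics that \cite[\S7.1]{FLMV} attaches to Gushel--Mukai fourfolds has a section above the Pl\"ucker point. The Pl\"ucker point maps the parameter space of these fourfolds dominantly to $\mathcal Z/\PGL(V)$, with irreducible general fibre. If the family were pulled back from some $\XX'$ over an open substack of $[\LG/\PGL(V)]$, this section would split the cover $\XX'\to\mathcal Z$ generically, which is impossible. So it is a different quadratic twist, and gives no information on the anti-invariant cycles of $\XX'$.
\end{rmk}

\end{document}
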